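# A short proof that visible lattice points and power-free integers have pure point diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Moody and Pleasants proved that the visible points of a lattice and the $k$th-power-free integers have pure point diffraction, and they determined the intensities. We prove both theorems together in about a page. The key observation is that the indicator functions of the finitely sieved lattices, divided by their means, are the partial sums of a single trigonometric series. The finite Parseval identity makes its coefficients square summable, and Poisson summation turns their squares into the Bragg intensities.

## 1. The theorem

Let $\Gamma\subset\mathbb R^n$ be a lattice of density $D$, with dual lattice $\Gamma^*$. Let $k\ge1$ be an integer with $s:=nk\ge2$. The letter $p$ always denotes a prime. Put
$$V=\Gamma\setminus\bigcup_p p^k\Gamma .$$
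For $k=1$ this is the set of visible points of $\Gamma$. For $\Gamma=\mathbb Z$ it is the set of $k$th-power-free integers.

Write $e(t)=e^{2\pi it}$ and $\omega_X=\sum_{x\in X}\delta_x$. The Fourier transform is $\hat\varphi(x)=\int\varphi(y)e(-x\cdot y)\,dy$ for Schwartz functions, and $\hat T(\varphi)=T(\hat\varphi)$ for tempered distributions. Let $B_R$ be the open ball of radius $R$ about $0$, with volume $|B_R|$. The *autocorrelation* $\gamma$ of $V$ is the weak\* limit, as a tempered distribution, of
$$\gamma_R=\frac1{|B_R|}\sum_{x,x'\in V\cap B_R}\delta_{x-x'}\qquad(R\to\infty).$$
The *diffraction* of $V$ is $\hat\gamma$.

The *denominator* $q(y)$ of $y\in\mathbb Q\Gamma^*$ is its order in the group $G=\mathbb Q\Gamma^*/\Gamma^*$. Define a function on $G$, and hence on $\mathbb Q\Gamma^*$, by
$$\alpha(y)=\begin{cases}\displaystyle\prod_{p\mid q(y)}\frac1{1-p^s}&\text{if $q(y)$ is $(k+1)$th-power-free,}\\[2mm]0&\text{otherwise.}\end{cases}$$

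**Theorem.** *The autocorrelation of $V$ exists, and the diffraction is the translation bounded pure point measure*
$$\hat\gamma=\frac{D^2}{\zeta(s)^2}\sum_{y\in\mathbb Q\Gamma^*}\alpha(y)^2\,\delta_y. \tag{1}$$
*With $\xi(s)=\prod_p(1-2p^{-s})$, this measure is also the weak\*-convergent sum of Dirac combs*
$$\hat\gamma=D^2\,\xi(s)\sum_{d\text{ squarefree}}\Big(\prod_{p\mid d}\frac1{p^{2s}-2p^s}\Big)\,\omega_{d^{-k}\Gamma^*}. \tag{2}$$

The cases $k=1$ and $\Gamma=\mathbb Z$ are the full statements of Theorems 3 and 5 of Baake, Moody and Pleasants [BMP]. The common generalisation is due to Pleasants and Huck [PH, Thm. 8].

## 2. Earlier proofs and what is new

The intensities for visible points were first found by formal calculations [Mo, BGW]. I know of three routes to a proof.

**Explicit pair correlations.** In [BMP] the autocorrelation is evaluated by a double Möbius inversion, with separate error analyses for $n\ge3$, $n=2$ and $n=1$. (For $n=1$ see also Mirsky [Mi].) It is then expanded in lattice combs and transformed term by term. An M-test for a norm on measures shows that the sum is pure point, and a resummation gives the intensities. The treatments in [PH] and [BG, §10.4] also take this route.

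**General theory.** Baake and Moody [BM, §6] deduce pure pointedness from a general almost periodicity criterion. Formula (1) follows from the diffraction theorem for weak model sets of maximal density of Baake, Huck and Strungaru [BHS, Thm. 7]; see also Keller and Richard [KR]. Lenz, Spindeler and Strungaru [LSS] derive that theorem from a theory of Besicovitch almost periodic measures. Recent extensions of the result, such as [KO], use [BHS]. These deductions are short because the general theorem contains the analysis. One must still construct the cut-and-project scheme, verify maximal density, and compute the dual scheme and the transform of the window.

**Periodic approximation.** This is the simplest earlier route, and the closest to ours. Baake and Huck [BH, §4] outline it as follows. One writes $\hat\gamma$ as a vague limit of diffraction measures of periodic sets, upgrades this to norm convergence by an M-test, and applies the theorem that norm limits of pure point measures are pure point. Baake, Luz and Schindler [BLS, §2] sketch the computation of the amplitudes from the same approximants by inclusion–exclusion.

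**What is new** is the proof, not the statement. We use the same periodic sets and the usual bound on the tail of the sieve. But we divide each indicator function by its mean, and then sieving by a further prime *changes none of the Fourier coefficients already present*. This simplifies the periodic route in three ways.

1. The amplitudes appear in final form on multiplying a one-prime identity. Formula (1) needs no Möbius function, inclusion–exclusion or resummation.
2. Summability of the intensities needs no estimate. It follows because an indicator function equals its own square.
3. No limit of diffraction measures is taken. The limit over the primes is the sum of one absolutely convergent numerical series. The norm on measures, its M-test and the theorem on preservation of spectral type are therefore not needed.

The underlying ideas are classical. Stability of coefficients is the mechanism of Riesz products [Z, Ch. V, §7]. For $n=k=1$, identity (4) below is a finite form of Hardy's Ramanujan expansion for the primes [H]. Expressing correlations through Parseval's identity is familiar from Ramanujan series and limit-periodic functions; see [GP], and [K] with the work of Brüdern described there. I have not seen these ideas combined to prove the theorem as below.

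## 3. Proof

Besides Euler's product for $\zeta(s)$, we use three textbook facts.

**(A) Lattice points.** A coset of $m\Gamma$ has $(Dm^{-n}+o(1))|B_R|$ points in $B_R$ as $R\to\infty$. Indeed, the fundamental cells at these points, of diameter $\delta$ say, cover $B_{R-\delta}$ and lie in $B_{R+\delta}$. Since small balls contain no nonzero lattice point, it follows that there is a constant $C$ with
$$\#\{x\in\Gamma\cap B_R: x\ne0\}\le C|B_R|\qquad\text{for all }R>0. \tag{3}$$

**(B) Orthogonality.** Let $G_m=\{y\in G:my=0\}$, a group of order $m^n$. The functions $x\mapsto e(x\cdot y)$, for $y\in G_m$, are the characters of $\Gamma/m\Gamma$. They are orthonormal for the mean over $\Gamma/m\Gamma$, and their sum is $m^n1_{m\Gamma}(x)$.

**(C) Poisson summation.** For every Schwartz function $\varphi$ and every $y\in\mathbb R^n$,
$$\sum_{a\in\Gamma}e(a\cdot y)\hat\varphi(a)=D\sum_{z\in\Gamma^*}\varphi(y+z).$$

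### Step 1. Finitely many primes

For $P\ge2$ put
$$V_P=\Gamma\setminus\bigcup_{p\le P}p^k\Gamma,\qquad Q=\prod_{p\le P}p^k,\qquad \rho_P=\prod_{p\le P}(1-p^{-s}).$$
For a single prime $p$ and $x\in\Gamma$, (B) gives
$$1-1_{p^k\Gamma}(x)=1-p^{-s}\sum_{y\in G_{p^k}}e(x\cdot y)=(1-p^{-s})\sum_{y\in G_{p^k}}\alpha(y)e(x\cdot y).$$
Multiply these identities over $p\le P$. By the Chinese remainder theorem, each $y\in G_Q$ is uniquely a sum of elements $y_p\in G_{p^k}$. Their orders are pairwise coprime, so $\alpha(y)=\prod_{p\le P}\alpha(y_p)$. Hence
$$1_{V_P}(x)=\rho_P\sum_{y\in G_Q}\alpha(y)e(x\cdot y). \tag{4}$$
Orthonormality now gives, for every $a\in\Gamma$,
$$\frac1{Q^n}\sum_{x\in\Gamma/Q\Gamma}1_{V_P}(x)\,1_{V_P}(x-a)=\rho_P^2\sum_{y\in G_Q}\alpha(y)^2e(a\cdot y). \tag{5}$$
At $a=0$ the left side is the mean of $1_{V_P}$, which is $\rho_P$ by (4). Thus $\sum_{y\in G_Q}\alpha(y)^2=1/\rho_P$. As $P\to\infty$, the sets $G_Q$ increase to $\{y:\alpha(y)\neq0\}$, and $\rho_P\to1/\zeta(s)$. Therefore
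$$\sum_{y\in G}\alpha(y)^2=\zeta(s)<\infty. \tag{6}$$

### Step 2. All primes

For $X\subset\Gamma$ and $a\in\Gamma$ put
$$w_R(X,a)=\frac{\#\{x: x\text{ and }x-a\text{ lie in }X\cap B_R\}}{|B_R|}.$$
For $X=V_P$ we are counting a union of cosets of $Q\Gamma$ in a region between $B_{R-|a|}$ and $B_R$. So (A) and (5) give
$$\lim_{R\to\infty}w_R(V_P,a)=D\rho_P^2\sum_{y\in G_Q}\alpha(y)^2e(a\cdot y). \tag{7}$$

We have $V\subset V_P$ and $0\notin V_P$. So each point of $V_P\setminus V$ is a nonzero point of $p^k\Gamma$ for some $p>P$. By (3) with radius $R/p^k$, there are at most $Cp^{-s}|B_R|$ nonzero points of $p^k\Gamma$ in $B_R$. Deleting one point destroys at most two pairs $(x,x-a)$. Hence, for all $R>0$,
$$0\le w_R(V_P,a)-w_R(V,a)\le2C\sum_{p>P}p^{-s}. \tag{8}$$

Let $R\to\infty$ and then $P\to\infty$. The bound in (8) tends to $0$ because $s\ge2$. By (6), the sums in (7) are partial sums of an absolutely convergent series. So the upper and lower limits of $w_R(V,a)$ agree, and
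$$w(a):=\lim_{R\to\infty}w_R(V,a)=\frac D{\zeta(s)^2}\sum_{y\in G}\alpha(y)^2e(a\cdot y). \tag{9}$$

### Step 3. The Fourier transform

We have $\gamma_R=\sum_{a\in\Gamma}w_R(V,a)\delta_a$, with $0\le w_R(V,a)\le C$ by (3). Schwartz functions are absolutely summable over $\Gamma$. By dominated convergence, $\gamma$ therefore exists and equals $\sum_{a\in\Gamma}w(a)\delta_a$.

For a Schwartz function $\varphi$, insert (9), exchange the sums using (6), and apply (C):
$$\hat\gamma(\varphi)=\sum_{a\in\Gamma}w(a)\hat\varphi(a)=\frac{D^2}{\zeta(s)^2}\sum_{y\in G}\alpha(y)^2\sum_{z\in\Gamma^*}\varphi(y+z).$$
The measure on the right of (1) is positive and $\Gamma^*$-periodic. By (6) it has mass $D^2/\zeta(s)$ on a fundamental cell. It is therefore translation bounded and integrates $\varphi$ absolutely, and its integral is the expression just obtained. This proves (1).

### The second form of the answer

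Formula (2) is a rearrangement of (1), which we check point by point as in [BMP]. Put $b_p=(p^{2s}-2p^s)^{-1}>0$, so that
$$1+b_p=(p^s-1)^2\,b_p=\frac{(1-p^{-s})^2}{1-2p^{-s}}.$$
A point $y\in\mathbb Q\Gamma^*$ of denominator $q$ lies in $d^{-k}\Gamma^*$ exactly when $q\mid d^k$. For squarefree $d$, this says that $q$ is $(k+1)$th-power-free and that every prime factor of $q$ divides $d$. So the series (2) gives $y$ no mass unless $q$ is $(k+1)$th-power-free. In that case it gives $y$ the mass
$$D^2\xi(s)\prod_{p\mid q}b_p\prod_{p\nmid q}(1+b_p)=\frac{D^2}{\zeta(s)^2}\prod_{p\mid q}\frac{b_p}{1+b_p}=\frac{D^2}{\zeta(s)^2}\,\alpha(y)^2,$$
in agreement with (1). All terms of (2) are positive measures, and (1) integrates Schwartz functions absolutely. By Fubini's theorem, (2) converges to (1) on every Schwartz function. ∎

## 4. Two by-products

**Autocorrelation coefficients.** The proof did not need the product formula for $w(a)$, but that formula follows at once. The right side of (5) factors over the primes $p\le P$, and by (B) the factor at $p$ is
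$$(1-p^{-s})^2+p^{-2s}\big(p^s1_{p^k\Gamma}(a)-1\big)=1-2p^{-s}+p^{-s}1_{p^k\Gamma}(a).$$
Hence
$$w(a)=D\,\xi(s)\prod_{p:\;a\in p^k\Gamma}\Big(1+\frac1{p^s-2}\Big).$$
These are the limits in the auxiliary Theorems 1, 2 and 4 of [BMP]. Those theorems also give rates of convergence, which are not part of the diffraction theorem and are not reproved here.

**Amplitudes.** For $y\in\mathbb Q\Gamma^*$,
$$\lim_{R\to\infty}\frac1{|B_R|}\sum_{x\in V\cap B_R}e(-x\cdot y)=\frac{D\,\alpha(y)}{\zeta(s)}.$$
Indeed, with $V_P$ in place of $V$ the limit is $D\rho_P\,\alpha(y)1_{G_Q}(y)$, by (4), (A) and (B). As in Step 2, passing from $V_P$ to $V$ changes the average by at most $C\sum_{p>P}p^{-s}$. Now let $P\to\infty$. So the intensities in (1) are the squares of the amplitudes, as the formal calculations assumed and as is also known from the general theory [LSS].
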